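# Which cycles force a Gassmann triple to be trivial?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs $(n,\ell)$ for which there is a nontrivial Gassmann triple of index $n$ in which some element acts as an $\ell$-cycle. The answer depends only on $\gcd(n,\ell)$. It replaces two sufficient conditions of Kammeyer and Kionke by a necessary and sufficient one. We also solve the same problem for double transpositions. Consequently, a number field is determined by its zeta function if, for example, it has degree $3^a$ and an inert prime, or if it has exactly two complex places and its degree is divisible by neither $4$ nor $7$.

## 1. Introduction

All groups and $G$-sets are finite. Two $G$-sets are *equivalent* if they have the same permutation character. A *Gassmann triple* $(G;H,H')$ consists of a group and two subgroups such that $G/H$ and $G/H'$ are equivalent. It is *trivial* if these $G$-sets are isomorphic, that is, if $H$ and $H'$ are conjugate.

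Call a partition of $n$ *rigid* if every Gassmann triple of index $n$ in which some element acts on $G/H$ with that cycle type is trivial.

### Known results

Chinburg, Hamilton, Long and Reid [CHLR], and independently Stark (see [KK]), proved that the type of a transposition is rigid. The best general result I know of is due to Kammeyer and Kionke [KK, Theorem 1]. They prove that the following types are rigid:

* **(i)** $(1,2,\dots,2)$;
* **(ii)** $(a_1,\dots,a_t,\ell)$, where $\ell>1$ is coprime to $na_1\cdots a_t$;
* **(iii)** $(a_1,\dots,a_t,\ell)$, where $\ell\nmid a_1\cdots a_t$ is a prime different from $11$ and from all $(q^k-1)/(q-1)$ with $q$ a prime power and $k\ge3$.

Other results restrict the index or the group. Triples of index at most $6$ are trivial (Perlis [P]), and those of index at most $15$ are listed in [BdS]. Prime index was treated by Feit [F], and products of two primes by Guralnick [G] and Guralnick–Wales [GW]. De Smit and Lenstra [dSL] proved that a nontrivial *solvable* triple of index $n$ exists if and only if $psr\mid n$ for some primes $p,s,r$ with $s\mid p(p-1)$.

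Related questions for monodromy groups of polynomials are studied by Müller [M1, M2] and by Behajaina, König and Neftin [BKN]. These groups contain a full cycle, but they also satisfy a genus zero condition, which we do not assume.

### New results

Call an integer *critical* if it equals $4$, or $ps$ for primes $p,s$ with $s\mid p-1$. Call an integer *exceptional* if it has one of the following forms, where $q$ is a prime power:

* **(E1)** $11$;
* **(E2)** $(q^k-1)/(q-1)$ with $k\ge3$;
* **(E3)** $p(q+1)$ with $p$ a prime divisor of $q-1$;
* **(E4)** $er$ with $e$ critical and $r$ any prime.

**Theorem A.** *Let $2\le\ell\le n$. The type $(1^{n-\ell},\ell)$ is rigid if and only if $\gcd(n,\ell)$ has no exceptional divisor.*

*More precisely, suppose that some element acts as a cycle of length at least $2$ in a nontrivial Gassmann triple of index $n$. Then a single exceptional number divides $n$ and the lengths of all such cycles. If the group is solvable, this number can be taken of type (E4).*

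By taking a power, we see that $(a_1,\dots,a_t,\ell)$ is rigid whenever $\ell>1$ is coprime to $a_1\cdots a_t$ and $\gcd(n,\ell)$ has no exceptional divisor. Statement (ii) is the case $\gcd(n,\ell)=1$, and (iii) is the case of a non-exceptional prime $\ell$. We do not change (i).

For example, the lengths $2\le\ell\le30$ for which $\ell$-cycles are rigid in every degree are exactly
$$2,3,4,5,6,9,10,17,19,23,25,27,29.$$
No power of $3$ is exceptional; for (E2) this follows from Zsigmondy's theorem. So a cycle of length $3^a>1$ is always rigid, although nontrivial triples of index $3^a$ exist for all $a\ge3$.

For prime $\ell$ we also settle all the types left open by (iii).

**Corollary B.** *Let $\ell\nmid a_1\cdots a_t$ be prime. The partition $(a_1,\dots,a_t,\ell)$ of $n$ fails to be rigid if and only if $\ell\mid n$ and it is a cycle type in $X\wr S_{n/\ell}$, where either $X=\mathrm{PSL}_2(11)$ on $\ell=11$ points, or $X=\mathrm{P\Gamma L}_k(q)$ on $\ell=(q^k-1)/(q-1)$ points with $k\ge3$.*

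The next theorem treats a type that has no nontrivial cycle among its powers.

**Theorem C.** *Let $n\ge5$. The type $(1^{n-4},2,2)$ is rigid if and only if $4\nmid n$ and $7\nmid n$.*

Number fields with the same zeta function give a Gassmann triple in the Galois group of a common normal extension, and this triple is trivial exactly when the fields are isomorphic [P]. Applying the theorems to a Frobenius element or to complex conjugation gives the following.

**Corollary D.** *A number field of degree $n$ is determined up to isomorphism by its Dedekind zeta function in each of these cases:*

1. *some unramified prime has residue degrees $(a_1,\dots,a_t,\ell)$, where $\ell>1$ is coprime to $a_1\cdots a_t$ and $\gcd(n,\ell)$ has no exceptional divisor;*
2. *the field has exactly two complex places, $4\nmid n$ and $7\nmid n$.*

Section 2 reduces Theorem A to full cycles. Sections 3 and 4, the main part of the proof, treat full cycles. Section 5 constructs the examples, and Section 6 proves Theorem C. The classification of finite simple groups enters through the list of primitive groups with a full cycle.

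### Conventions

Write $\pi_\Omega$ for the permutation character of $\Omega$, and $\Omega/U$ for the set of orbits of a subgroup $U$. Equivalent $G$-sets $\Omega,\Omega'$ have the same kernel, and each element has the same cycle type on both. Since $\mathbb C[\Omega/U]\cong\mathbb C[\Omega]^U$, the $N_G(U)$-sets $\Omega/U$ and $\Omega'/U$ are again equivalent. We often use the following observation.

**Block principle.** *Let $D\subseteq\Omega$ and $D'\subseteq\Omega'$ be blocks of transitive $G$-sets with the same setwise stabilizer $L$. If $D\cong D'$ as $L$-sets, then $\Omega\cong\Omega'$.*

Indeed, corresponding points have the same stabilizer in $L$, and this is also their stabilizer in $G$.

## 2. Reduction to a full cycle

The first step below is the "fixed point detector" argument of [KK]. The proposition extends their block reduction, without requiring the block to support any cycles.

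**Proposition 1.** *Let $\Omega,\Omega'$ be equivalent faithful transitive $G$-sets of degree $n$. Suppose that the set $\mathcal S$ of elements acting as cycles of length at least $2$ is nonempty. Then there are blocks $B\subseteq\Omega$ and $B'\subseteq\Omega'$ with a common stabilizer $L$ such that:*

1. *$B$ and $B'$ are equivalent $L$-sets;*
2. *$d=|B|$ divides $n$ and the length of every element of $\mathcal S$;*
3. *some element of $L$ acts on $B$ as a $d$-cycle.*

*Proof.* Put $\pi=\pi_\Omega=\pi_{\Omega'}$. For $\mathcal T\subseteq\mathcal S$, form a graph on $\mathcal T$ by joining two cycles if their supports in $\Omega$ meet. Its connected components correspond to the nontrivial orbits of $\langle\mathcal T\rangle$, and $\langle\mathcal T\rangle$ is the direct product of the groups generated by the components. By Jordan's theorem, each factor has an element with no fixed point on its orbit. Hence
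$$|\mathrm{Fix}_\Omega(\mathcal T)|=\min_{g\in\langle\mathcal T\rangle}\pi(g)=|\mathrm{Fix}_{\Omega'}(\mathcal T)|.\tag{1}$$
Applying (1) to sets of one or two cycles shows that $\Omega'$ defines the same graph.

For $y\in\Omega\sqcup\Omega'$, let $\mathcal S_y$ be the set of elements of $\mathcal S$ fixing $y$. Transitivity and double counting give $|\mathcal S_y|=\frac1n\sum_{\sigma\in\mathcal S}\pi(\sigma)$ for every $y$. Fix $x\in\Omega$ and put
$$\mathcal T=\mathcal S_x,\qquad B=\mathrm{Fix}_\Omega(\mathcal T),\qquad B'=\mathrm{Fix}_{\Omega'}(\mathcal T).$$
By (1), $B'$ is nonempty. As all the $\mathcal S_y$ have the same size, $B$ and $B'$ are the fibres over $\mathcal T$ of the equivariant maps $y\mapsto\mathcal S_y$. So both are blocks with stabilizer $L=\{g:g\mathcal Tg^{-1}=\mathcal T\}$.

Let $U=\langle\mathcal T\rangle$, and let $\Lambda$ be the set of components of the graph on $\mathcal T$. As $L$-sets,
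$$\Omega/U\cong B\sqcup\Lambda,\qquad \Omega'/U\cong B'\sqcup\Lambda.$$
Subtracting characters proves the first assertion.

The support of any $\sigma\in\mathcal S$ is a union of fibres, that is, of translates of $B$. This proves the second assertion. Finally, choose $\sigma\in\mathcal S$ moving $x$, of length $\ell$ say. It permutes the $\ell/d$ blocks in its support cyclically, so $\sigma^{\ell/d}$ acts on $B$ as a $d$-cycle. ∎

## 3. Groups with a regular cyclic subgroup

In this section $G\le\mathrm{Sym}(\Omega)$ contains a regular cyclic subgroup $C$ of order $n$. For $d\mid n$, let $C_d$ be its subgroup of order $d$. Since $C$ is transitive on every block system, *the blocks of any system with block size $d$ are the orbits of $C_d$*. In particular, this applies to the orbits of a normal subgroup.

We work with the following hypothesis.

> $(*)$ $\;4\nmid n$, $\;6\nmid n$, and either $G$ is solvable or $n$ has no divisor of type (E1), (E2) or (E3).

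By [F, Theorem 4.1] and [J], a nonsolvable primitive group $X$ of degree $m$ containing an $m$-cycle is one of the following:

* $A_m$ or $S_m$;
* a group between $\mathrm{PGL}_k(q)$ and $\mathrm{P\Gamma L}_k(q)$, with $m=(q^k-1)/(q-1)$;
* $\mathrm{PSL}_2(11)$ or $M_{11}$ with $m=11$, or $M_{23}$ with $m=23$.

Suppose that $m\ne6$ and $m$ is not of type (E1) or (E2). Then $X$ has a simple 2-transitive socle $T$, the quotient $X/T$ is solvable, and $(T,m)$ is one of
$$(A_m,m)\ \ (m\ge7),\qquad(\mathrm{PSL}_2(q),q+1)\ \ (q\ge4),\qquad(M_{23},23).\tag{2}$$
Here $(A_5,5)$ appears as $(\mathrm{PSL}_2(4),5)$. We need three standard facts about these pairs; see [H] and [Atlas].

* **(T1)** Every subgroup of index $m$ in $T$ is a point stabilizer. Point stabilizers are self-normalizing. Consequently $T$ has trivial centralizer in $S_m$, and $\mathrm{Aut}(T)=N_{S_m}(T)$.
* **(T2)** If a point stabilizer has a quotient of prime order $p$, then $(T,m)=(\mathrm{PSL}_2(q),q+1)$ and $p\mid q-1$.
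* **(T3)** No odd prime divides both $m$ and the order of the Schur multiplier of $T$. Indeed, the multiplier has order at most $2$, except for $(A_7,7)$ and $(\mathrm{PSL}_2(9),10)$, where it has order $6$.

A *component* of $G$ is a subnormal quasisimple subgroup. Distinct components commute, and a normal subgroup centralizes each component that it does not contain. The product $F^*(G)$ of the Fitting subgroup $F(G)$ and all components contains its own centralizer [A, §31].

**Lemma 2.** *If $4\nmid n$, every nontrivial elementary abelian normal $p$-subgroup of $G$ has orbits of length $p$.*

*Proof.* This is well known. On an orbit of length $p^a$, the subgroup induces a regular group normalized by a $p^a$-cycle. This cycle is a unipotent element of order $p^a$ in $\mathrm{AGL}_a(p)\le\mathrm{GL}_{a+1}(p)$. Hence $p^{a-1}<a+1$, so $a=1$ or $p^a=4$. ∎

**Lemma 3.** *Suppose that $4\nmid n$ and that every nontrivial elementary abelian normal subgroup of $G$ has prime order. Then $F(G)\le C$.*

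*Proof.* Let $P=O_p(G)\neq1$. We first show that $P$ is cyclic. If $p=2$, its orbits have length $2$, so it is elementary abelian and has order $2$.

Suppose that $p$ is odd and $P$ is not cyclic. Then $P$ has a normal subgroup isomorphic to $(\mathbb Z/p)^2$ [H, III.7.5], which lies in the second centre $Z_2(P)$. Since $Z_2(P)$ has class at most $2$ and $p$ is odd, its elements of order dividing $p$ form a subgroup $Q\trianglelefteq G$, and $|Q|\ge p^2$. By hypothesis $A=Z(Q)$ has order $p$, so $Q$ is extraspecial of exponent $p$.

Lemma 2, applied to the action on $\Omega/A$, shows that the $Q$-orbits on $\Omega$ have length $p$ or $p^2$. Since $Q$ is nonabelian, the length is $p^2$. For a $Q$-orbit $O$ and $x\in O$, we have $Q_x\cap A=1$. Thus $R_O=A\times Q_x$ is elementary abelian of index $p$ in $Q$, and it does not depend on $x\in O$. An extraspecial group with an abelian subgroup of index $p$ has order $p^3$. So $R_O/A$ is a line in the plane $Q/A$. These lines are not all equal, because otherwise $R_O$ would be normal in $G$.

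A generator $u$ of $C_{p^2}$ stabilizes every $Q$-orbit, and hence every one of these lines. Being a $p$-element, $u$ acts trivially on $Q/A$, and also on $A$. Choose $y\in Q$ such that $yu$ fixes a point. Then
$$(yu)^p=y^pu^p[u,y]^{p(p-1)/2}=u^p$$
fixes a point, contradicting the regularity of $C$.

So $P$ is cyclic, of order $p^a$ say. Its subgroups are normal in $G$, so it acts semiregularly. The kernel $K$ of $G$ on $\Omega/P$ therefore embeds in a direct power of $P\rtimes\mathrm{Aut}(P)$. As $\mathrm{Aut}(P)$ is abelian, $K$ has a normal Sylow $p$-subgroup, which must be $P$. Since $C_{p^a}\le K$, we get $P=C_{p^a}$. ∎

**Lemma 4.** *Assume $(*)$. Let $S$ be a component of $G$, with normal closure $N$. On each $N$-orbit exactly one conjugate of $S$ acts nontrivially, and it induces there one of the 2-transitive groups in (2). In particular, $S$ is simple.*

*Proof.* Let $O$ be an $N$-orbit, and let $B$ be maximal among the blocks properly contained in $O$. Let $\Delta$ be the set of translates of $B$ in $O$. Put $b=|B|$ and $m=|\Delta|$, so that $bm\mid n$.

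The stabilizer of $O$ acts primitively on $\Delta$, with an $m$-cycle. The image of $N$ is a nontrivial perfect normal subgroup, so it is the socle $T$, and $(T,m)$ is in (2). The conjugates of $S$ are normal in $N$ and commute with each other. Hence exactly one of them, $S_1$, maps onto $T$, and the others act trivially on $\Delta$. It remains to show that $b=1$.

The kernel of $G$ on the set of all translates of $B$ is normal and does not contain $S_1$. It therefore centralizes $N$. This kernel contains $C_b$, which is regular on $B$. As $N_B$ is transitive on $B$ and commutes with $C_b$, it induces the same cyclic group on $B$. The conjugates other than $S_1$ lie in $N_B$ and are perfect, so they act trivially on $B$. Hence $R=(S_1)_B$ has a cyclic quotient of order $b$.

Suppose that a prime $p$ divides $b$, and let $\chi$ be a linear character of $R$ of order $p$. Note that $Z(S_1)\le R$ and that $R/Z(S_1)$ is a point stabilizer in $T$.

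If $\chi$ is trivial on $Z(S_1)$, then (T2) shows that $pm$ is of type (E3). This contradicts $(*)$.

Otherwise, choose $z\in Z(S_1)$ with $\chi(z)\ne1$. Then $p$ divides the order of the Schur multiplier of $T$. In the $m$-dimensional representation $\mathrm{Ind}_R^{S_1}\chi$, the element $z$ acts as the scalar $\chi(z)$. Its determinant is $1$ because $S_1$ is perfect, so $p\mid m$. By (T3), $p=2$. Thus $4\mid bm$, again contradicting $(*)$.

Therefore $b=1$. It follows that $Z(S)$ acts trivially on every $N$-orbit, so $S$ is simple. ∎

**Lemma 5.** *Assume $(*)$. Suppose that $T_0=F(G)$ lies in $C$ and that all components $T_1,\dots,T_k$ of $G$ are normal. Put*
$$m_0=|T_0|,\qquad m_i=[C:C\cap C_G(T_i)]\ \ (i\ge1),\qquad \Omega_i=\Omega\Big/\prod_{j\ne i}T_j\ \ (i\ge0).$$
*Then the $m_i$ are pairwise coprime, $|\Omega_i|=m_i$, the group $T_i$ is transitive on $\Omega_i$, and*
$$\Omega\cong\Omega_0\times\dots\times\Omega_k$$
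*as $G$-sets. For $i\ge1$ the pair $(T_i,m_i)$ is in (2).*

*Proof.* Let $i\ge1$. By Lemma 4, $T_i$ acts faithfully on each of its orbits as a group in (2), of degree $m$ say. By (T1), regard $\mathrm{Aut}(T_i)$ as a permutation group on one such orbit. A generator of $C_m$ induces an $m$-cycle, and an $m$-cycle commutes only with its own powers. So $C$ and $C_m$ have the same image in $\mathrm{Aut}(T_i)$, of order $m$. Hence $m=m_i$ and
$$C=C_{m_i}\times(C\cap C_G(T_i)).$$
Since $C$ is cyclic, $\gcd(m_i,n/m_i)=1$.

Let $j\ge1$ with $j\ne i$. By (T1), an element that centralizes $T_j$ and stabilizes all its orbits is trivial. So the kernel of $G$ on $\Omega/T_j$ does not contain $T_i$, and therefore centralizes it. In particular $C_{m_j}$ centralizes $T_i$. So does $C_{m_0}=T_0$. Thus $m_j\mid n/m_i$ for all $j\ne i$, and $m_0,\dots,m_k$ are pairwise coprime.

The subgroup of $C$ centralizing all components has order $n/(m_1\cdots m_k)$. It contains $T_0$ and centralizes $F^*(G)=T_0\times\dots\times T_k$, so it equals $Z(F^*(G))=T_0$. Hence $n=m_0\cdots m_k$.

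Each $T_j$ has the same orbits as $C_{m_j}$, so $\prod_{j\ne i}T_j$ has the same orbits as $C_{n/m_i}$. The remaining assertions follow from the Chinese remainder theorem. ∎

## 4. Linked actions and the rigidity part of Theorem A

Equivalence need not pass to blocks. We therefore use induction with a weaker relation.

Suppose that $c\in G$ acts as an $n$-cycle on two $G$-sets $\Omega,\Omega'$ of size $n$. Let $\zeta$ be a primitive $n$-th root of unity. The $\zeta$-eigenspaces of $c$ in $\mathbb C[\Omega]$ and $\mathbb C[\Omega']$ are spanned by
$$v=\sum_{i=0}^{n-1}\zeta^{-i}c^ix,\qquad v'=\sum_{i=0}^{n-1}\zeta^{-i}c^ix',$$
where $x\in\Omega$ and $x'\in\Omega'$. Call $\Omega$ and $\Omega'$ *linked* if, for some such $c$ and $\zeta$, the vectors $v$ and $v'$ have the same annihilator in $\mathbb C[G]$. We record four properties.

**(L1)** *Equivalent $G$-sets with a full cycle are linked.* An isomorphism of the permutation modules preserves the eigenspaces of $c$.

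**(L2)** *An element of $G$ fixes $v$ if and only if it acts trivially on $\Omega$.* This holds because the coefficients of $v$ are distinct. In particular, linked $G$-sets have the same kernel.

**(L3)** *The coefficients of $v$ sum to zero over every block of size $d>1$.* Such a block is an orbit of $c^{n/d}$.

**(L4)** *Let $\Omega,\Omega'$ be linked, and let $D,D'$ be blocks with the same stabilizer $L$. Write $v|_D$ for the part of $v$ supported on $D$. If some $a\in\mathbb C[G]$ satisfies $av=v|_D$ and $av'=v'|_{D'}$, then $D$ and $D'$ are linked $L$-sets.*

To prove (L4), put $j=[G:L]$. Then $c^j$ is a full cycle on $D$ and on $D'$, and $v|_D$, $v'|_{D'}$ are eigenvectors for the primitive $|D|$-th root of unity $\zeta^j$. For $b\in\mathbb C[L]$, we have $bav=0$ if and only if $bav'=0$.

**Proposition 6.** *Let $\Omega,\Omega'$ be linked $G$-sets of degree $n$. Assume $(*)$, and assume that no proper divisor of $n$ is critical. If $n$ itself is critical, assume also that $\Omega$ and $\Omega'$ are equivalent. Then $\Omega\cong\Omega'$.*

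*Proof.* We use induction on $n$, the case $n=1$ being trivial. By (L2), we may assume that both actions are faithful. Then $C=\langle c\rangle$ is regular on both.

By induction, linked $L$-sets with $L\le G$ whose degree is a proper divisor of $n$ are isomorphic. So, by the block principle, we are done whenever (L4) applies to proper blocks. For $M\le G$, write $e_M=|M|^{-1}\sum_{g\in M}g$.

*Step 1: elementary abelian normal subgroups.* Suppose that $A\trianglelefteq G$ is an elementary abelian $p$-group with $|A|>p$. By Lemma 2, all its point stabilizers on $\Omega$ and $\Omega'$ have index $p$. Let $M=A_x\neq1$ for some $x\in\Omega$, and put
$$D=\{y\in\Omega:A_y=M\},\qquad D'=\{y\in\Omega':A_y=M\}.$$
The group $M$ fixes $D$ and $D'$ pointwise and is transitive on every other $A$-orbit. By (L3),
$$e_Mv=v|_D,\qquad e_Mv'=v'|_{D'}.$$
The first vector is nonzero, so the second is too, and $D'\ne\emptyset$. Thus $D$ and $D'$ are blocks with stabilizer $N_G(M)$. They are proper because $M\neq1$, and (L4) applies.

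We may therefore assume that no such $A$ exists. By Lemma 3, $Z=F(G)$ lies in $C$.

*Step 2: components.* Suppose that a component $S$ is not normal in $G$. Let $D$ and $D'$ be its supports in $\Omega$ and $\Omega'$. By Lemma 4, the supports of the conjugates of $S$ partition each set. So $D$ and $D'$ are proper blocks with stabilizer $N_G(S)$. Also by Lemma 4, the nontrivial $S$-orbits are orbits of a normal subgroup of $G$, hence blocks. By (L3),
$$(1-e_S)v=v|_D,\qquad(1-e_S)v'=v'|_{D'},$$
and (L4) applies.

We may therefore assume that all components $T_1,\dots,T_k$ are normal.

*Step 3: the nonabelian factors.* Apply Lemma 5 to both actions. The numbers $m_i$ depend only on $G$ and $C$, so
$$\Omega\cong\prod_{i=0}^k\Omega_i,\qquad\Omega'\cong\prod_{i=0}^k\Omega_i',\qquad|\Omega_i|=|\Omega_i'|=m_i.$$
Let $i\ge1$. By (T1), the map $y\mapsto(T_i)_y$ is a $G$-isomorphism from $\Omega_i$ to the set of subgroups of index $m_i$ in $T_i$, on which $G$ acts by conjugation. The same holds for $\Omega_i'$, so we may identify $\Omega_i'$ with $\Omega_i$. It remains to prove that $\Omega_0\cong\Omega_0'$.

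*Step 4: $\Omega_0$ and $\Omega_0'$ have the same kernel.* Write $\zeta=\zeta_0\cdots\zeta_k$ with $\zeta_i$ of order $m_i$. Up to scalars,
$$v=v_0\otimes w,\qquad v'=v_0'\otimes w,\qquad w=v_1\otimes\dots\otimes v_k,$$
where $v_i\in\mathbb C[\Omega_i]$ is a $\zeta_i$-eigenvector of $c$, and $v_0'\in\mathbb C[\Omega'_0]$ is a $\zeta_0$-eigenvector.

For $i\ge1$, let $W_i\subset\mathbb C[\Omega_i]$ consist of the vectors with coefficient sum zero. It contains $v_i$, and it is an irreducible $T_i$-module by 2-transitivity. Thus $W=W_1\otimes\dots\otimes W_k$ is $G$-invariant, contains $w$, and is irreducible under $E=T_1\times\dots\times T_k$. (If $k=0$, then $W=\mathbb C$.)

Let $g\in G$ act trivially on $\Omega_0$. Choose $a\in\mathbb C[E]$ with $aw=gw$. The group $E$ acts trivially on $\Omega_0$ and $\Omega_0'$. Hence $(g-a)v=0$, and so
$$0=(g-a)v'=(gv_0'-v_0')\otimes gw.$$
By (L2), $g$ acts trivially on $\Omega_0'$. The converse follows by symmetry.

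*Step 5: the cyclic factor.* Suppose first that $m_0$ has no critical divisor. The common faithful quotient of $G$ on $\Omega_0$ and $\Omega_0'$ contains $Z$ as a regular normal subgroup. So it has the form $Z\rtimes H$ with $H\le\mathrm{Aut}(Z)$, and the point stabilizers of both actions are complements to $Z$. They are conjugate if $H^1(H,Z)=0$. By restriction to Sylow subgroups, it suffices to show that $H^1(H_p,Z_p)=0$ for each prime $p\mid m_0$, where $H_p$ and $Z_p$ denote Sylow $p$-subgroups.

For any other prime $r\mid m_0$, we have $p\nmid r-1$. So $H_p$ centralizes $Z_r$, and therefore acts faithfully on $Z_p\cong\mathbb Z/p^a$. If $p=2$, then $a=1$ and $H_p=1$. If $p$ is odd, then $H_p$ is generated by multiplication by $t=1+p^j$ for some $1\le j\le a$, and has order $p^{a-j}$. The norm map is multiplication by
$$\frac{t^{p^{a-j}}-1}{t-1},$$
which has $p$-adic valuation $a-j$. Its kernel is $p^jZ_p=(t-1)Z_p$. Hence $H^1(H_p,Z_p)=0$, as required.

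Finally, suppose that $m_0$ has a critical divisor. Then $m_0=n=ps$ is critical, $C=Z$ is normal in $G$, and $\Omega,\Omega'$ are equivalent by hypothesis. We have $\Omega\cong\Omega/C_p\times\Omega/C_s$, and likewise for $\Omega'$. Corresponding factors are equivalent and have prime degree, so they are isomorphic by (L1) and induction. ∎

**Proof of the rigidity assertions of Theorem A.** Let $\Omega\not\cong\Omega'$ be equivalent transitive $G$-sets on which some element acts as a cycle of length at least $2$. We may assume that they are faithful. Take $B,B',L,d$ from Proposition 1. By the block principle, $B\not\cong B'$. We claim that $d$ has an exceptional divisor, and one of type (E4) if $G$ is solvable.

Suppose not. Then no proper divisor of $d$ is critical. We have $d\ge7$ by [P]. Since $4$ and $6$ are critical, neither divides $d$. So $(*)$ holds for $L$ and $d$, and Proposition 6 gives $B\cong B'$, a contradiction. This proves the claim, and Proposition 1(2) finishes the proof. ∎

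## 5. Examples and sharpness

**Proposition 7.** *For every exceptional $d$, some group $X$ has equivalent nonisomorphic actions $B,B'$ of degree $d$ with a $d$-cycle. For type (E4), $X$ can be taken solvable.*

The examples for (E1)–(E3) are known; see [F] and [dS]. Nontrivial triples in the degrees (E4) are also known [dSL]; compare [GW] and [M1]. Since we need a full cycle, we give the constructions.

*Proof.* **(E1), (E2).** Take the two actions of $\mathrm{PSL}_2(11)$ on $11$ points, with an element of order $11$. Take $\mathrm{P\Gamma L}_k(q)$ on points and on hyperplanes, with a Singer cycle.

**(E3).** Let $V=\mathbb F_q^2$ and $X=\mathrm{GL}(V)$, and let $U\le\mathbb F_q^\times$ have index $p$. Put
$$B=(V\setminus0)/U,\qquad B'=(V^*\setminus0)/U.$$
Both sets have size $p(q+1)$, and a Singer cycle is transitive on them. We have
$$\pi_B(g)=\frac1{|U|}\sum_{a\in U}\bigl(|\ker(g-a)|-1\bigr).$$
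This is unchanged when $g$ is replaced by its inverse transpose, so $B$ and $B'$ are equivalent.

The stabilizer of $Ue_1$ contains $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\mathrm{diag}(1,t)$ with $t\notin U$. If the first matrix fixes $Uf\in B'$, then $f(e_1)=0$, and so the second matrix moves $Uf$. Hence $B\not\cong B'$.

**(E4).** Let $d=er$, where $e=ps$ or $e=4$. Put $s=2$ in the latter case. Let $\rho$ be the regular character of $\mathbb Z/s$. We first construct a solvable group $Y$, two $Y$-sets $\Gamma,\Gamma'$ of size $e$, and a surjective homomorphism $(\alpha,\beta):Y\to(\mathbb Z/s)^2$ such that:

* **(a)** $\pi_\Gamma-\pi_{\Gamma'}=\rho\circ\alpha-\rho\circ\beta$;
* **(b)** some $z\in Y$ with $\alpha(z)=\beta(z)=1$ acts as an $e$-cycle on $\Gamma$;
* **(c)** the group $Y_0=\ker\alpha\cap\ker\beta$ has no fixed point on $\Gamma$ or $\Gamma'$.

For $e=4$, let $Y$ be the symmetry group of a square, acting on the vertices $\Gamma$ and the edges $\Gamma'$. Let $\alpha$ be its action on the two diagonals and $\beta$ its action on the two pairs of opposite edges. Then $\pi_\Gamma=\rho\circ\alpha+\psi$ and $\pi_{\Gamma'}=\rho\circ\beta+\psi$, where $\psi$ is the irreducible character of degree $2$. Take for $z$ a quarter turn. The group $Y_0$ is generated by the half turn.

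For $e=ps$, let $\omega\in\mathbb F_p^\times$ have order $s$, and put
$$Y=\{x\mapsto\omega^jx+t:\ j\in\mathbb Z/s,\ t\in\mathbb F_p\}\times\mathbb Z/s.$$
For $y=(j,t,a)$, put $\alpha(y)=a$ and $\beta(y)=a+j$. Both $\Gamma$ and $\Gamma'$ have underlying set $\mathbb F_p\times\mathbb Z/s$. The element $y$ acts affinely on the first coordinate. It translates the second coordinate by $\alpha(y)$ in $\Gamma$ and by $\beta(y)$ in $\Gamma'$. If $j=0$, both sides of (a) vanish at $y$. If $j\ne0$, the affine map has exactly one fixed point, and (a) again holds at $y$. Take $z=(0,1,1)$. The group $Y_0$ consists of the translations of $\mathbb F_p$.

In both cases, define
$$L=\{(y_i)\in Y^{\mathbb Z/r}:\ \beta(y_i)=\alpha(y_{i+1})\text{ for all }i\},\qquad X=L\rtimes\langle\tau\rangle,$$
where $\tau$ shifts the coordinates cyclically. The solvable group $X$ acts on $B=\Gamma\times\mathbb Z/r$ and $B'=\Gamma'\times\mathbb Z/r$. Elements outside $L$ have no fixed points. For $y=(y_i)\in L$, property (a) gives
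$$\pi_B(y)-\pi_{B'}(y)=\sum_i\bigl(\rho(\alpha(y_i))-\rho(\alpha(y_{i+1}))\bigr)=0.$$
So $B$ and $B'$ are equivalent.

Choose $y_0\in Y$ with $(\alpha,\beta)(y_0)=(0,1)$ and put $y_1=y_0^{-1}z$. Then $(y_0,y_1,1,\dots,1)\in L$. Let $c=(y_0,y_1,1,\dots,1)\tau$. Every coordinate of $c^r$ is conjugate to $z$, so $c$ is an $er$-cycle by (b).

The copy of $Y_0$ in coordinate $0$ lies in $L$. By (c), its supports are $\Gamma\times\{0\}$ and $\Gamma'\times\{0\}$. An isomorphism $B\to B'$ would restrict to an $L$-isomorphism between these sets. Since $r\ge2$ and $(\alpha,\beta)$ is surjective, $L$ projects onto $Y$ in coordinate $0$. We would get $\Gamma\cong\Gamma'$, which contradicts (a) evaluated at $y_0$. ∎

**End of the proof of Theorem A.** Let $d\mid\gcd(n,\ell)$ be exceptional. Take $X,B,B'$ from Proposition 7, with a $d$-cycle $c\in X$. Let $G=X\wr S_{n/d}$ act on
$$B\times\{1,\dots,n/d\}\quad\text{and}\quad B'\times\{1,\dots,n/d\}.\tag{3}$$
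An element $(x_i)\sigma$ has $\sum_{\sigma(i)=i}\pi_B(x_i)$ fixed points on each set, so the two are equivalent. An isomorphism between them would preserve the support of the first copy of $X$ and give $B\cong B'$, so none exists. Finally, $(c,1,\dots,1)\,(1\,2\,\cdots\,\ell/d)$ acts as an $\ell$-cycle. ∎

For $\ell=n$ we may replace $S_{n/d}$ by a cyclic group. Thus a nontrivial *solvable* triple of index $n$ with an $n$-cycle exists if and only if $n$ has a divisor of type (E4).

**Proof of Corollary B.** Suppose that the type occurs in a nontrivial triple, which we may take to be faithful. A power of the element is an $\ell$-cycle. Proposition 1 and the block principle give equivalent nonisomorphic $L$-sets $B,B'$, necessarily of size $\ell$. By the prime degree case [F, Corollary 4.5], [G], the group induced on $B$ lies in one of the stated groups $X$. Hence $G$ embeds in $X\wr S_{n/\ell}$ as a permutation group. Conversely, (3) shows that no cycle type of $X\wr S_{n/\ell}$ is rigid. ∎

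## 6. Double transpositions: proof of Theorem C

An involution of $\mathrm{GL}_3(2)$ is a double transposition on $7$ points. In the example of degree $4r$ in Proposition 7, the half turn in coordinate $0$ is a double transposition. By (3), the type $(1^{n-4},2,2)$ is therefore not rigid if $7\mid n$, or if $4\mid n$ and $n>4$.

Now assume $4\nmid n$ and $7\nmid n$. Let $\Omega,\Omega'$ be equivalent faithful transitive $G$-sets of degree $n$, and suppose that the set $\mathcal D$ of double transpositions in $G$ is nonempty. By Theorem A, we may assume that $G$ contains no 3-cycle and no 5-cycle.

*The supports of $s,t\in\mathcal D$ meet in an even number of points.* If they met in one point, $[s,t]$ would be a 3-cycle. If they met in three points, $st$ would be a nontrivial even permutation of five points, hence an involution. Then $t$ would commute with $s$, preserve its support, and fix the fifth point. But $t$ moves that point.

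So the supports span a self-orthogonal binary code generated by words of weight $4$. By Pless and Sloane [PS], the indecomposable summands of such a code are of three kinds: $e_7$ of length $7$, $e_8$ of length $8$, and $d_{2k}$ of length $2k\ge4$. The code $d_{2k}$ consists of the unions of an even number of pairs from a fixed partition into $k$ pairs.

The supports of the indecomposable summands form a block system. Since $4\nmid n$ and $7\nmid n$, every summand is $d_{2k}$ with $k\ge3$ odd. Two points form a pair exactly when no codeword separates them, so $G$ preserves the partition into pairs. Each element of $\mathcal D$ is supported on two pairs. It either interchanges them or transposes the points within each. In the latter case we call it a *flip*. All of this applies equally to $\Omega'$.

*Case 1: one of the actions, say $\Omega$, has a flip.* The flips generate an elementary abelian normal 2-subgroup $A$ whose orbits are the pairs. Join two pairs if their flip lies in $G$. This graph is a disjoint union of complete graphs of a common size $j\ge2$. Since $j$ divides the odd number $n/2$, we have $j\ge3$. Hence the sign characters $\lambda_P$ of $A$ on the different pairs $P$ are distinct.

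The $A$-orbits on $\Omega'$ also have length $2$. So, for a given pair $P$, exactly one $A$-orbit $P'\subseteq\Omega'$ affords $\lambda_P$. The blocks $P$ and $P'$ have the same stabilizer $L$, namely the stabilizer of $\lambda_P$. The $\lambda_P$-eigenspace in $\mathbb C[\Omega]\cong\mathbb C[\Omega']$ is a line. The group $L$ acts on this line by the sign of its action on $P$, and also by the sign of its action on $P'$. So $P\cong P'$, and the block principle gives $\Omega\cong\Omega'$.

*Case 2: neither action has a flip.* Let $D\subseteq\Omega$ be the support of one summand $d_{2k}$. The elements of $\mathcal D$ supported in $D$ induce transpositions of the $k$ pairs, and these transpositions form a connected graph. Choose elements corresponding to a spanning tree, and label $D=\{1,\dots,k\}\times\{\pm\}$ so that they preserve the sign. They generate a group $S\cong S_k$ acting on the first coordinate.

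Any element of $\mathcal D$ supported in $D$ is either a transposition of $S$ or the product of such a transposition with a flip. As there are no flips, these elements are exactly the transpositions of $S$. Since $k\ge3$, they form a connected component of the graph on $\mathcal D$ that joins noncommuting elements.

This graph does not depend on the action. So $S$ arises in the same way from a block $D'\subseteq\Omega'$. Both blocks have stabilizer $L=N_G(S)$. Since $k$ is odd and at least $3$, the group $S_k$ has trivial centre and only inner automorphisms. Hence $D'\cong\{1,\dots,k\}\times\{\pm\}$ as an $S$-set, and $L=S\times C_G(S)$.

The group $C_G(S)$ acts on $D$ and $D'$ through the second coordinate, by sign characters $\varepsilon$ and $\varepsilon'$. Let $W$ be the standard $(k-1)$-dimensional $S$-module. Since $S$ acts trivially outside $D$ and $D'$, the $W$-isotypic parts of $\mathbb C[\Omega]$ and $\mathbb C[\Omega']$ are the $L$-modules
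$$W\otimes(1\oplus\varepsilon)\qquad\text{and}\qquad W\otimes(1\oplus\varepsilon').$$
These are isomorphic, so $\varepsilon=\varepsilon'$ and $D\cong D'$. The block principle gives $\Omega\cong\Omega'$. ∎

## References

* [A] M. Aschbacher, *Finite Group Theory*, 2nd ed., Cambridge University Press, 2000.
* [Atlas] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985.
* [BdS] W. Bosma, B. de Smit, On arithmetically equivalent number fields of small degree, *Algorithmic Number Theory (ANTS-V)*, Springer, 2002.
* [BKN] A. Behajaina, J. König, D. Neftin, The Davenport–Lewis–Schinzel problem on the reducibility of $f(X)-g(Y)$, arXiv:2603.27728.
* [CHLR] T. Chinburg, E. Hamilton, D. D. Long, A. W. Reid, Geodesics and commensurability classes of arithmetic hyperbolic 3-manifolds, *Duke Math. J.* 145 (2008).
* [dS] B. de Smit, Generating arithmetically equivalent number fields with elliptic curves, *Algorithmic Number Theory (ANTS-III)*, Springer, 1998.
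* [dSL] B. de Smit, H. W. Lenstra, Jr., Linearly equivalent actions of solvable groups, *J. Algebra* 228 (2000), 270–285.
* [F] W. Feit, Some consequences of the classification of finite simple groups, *Proc. Sympos. Pure Math.* 37 (1980), 175–181.
* [G] R. M. Guralnick, Subgroups inducing the same permutation representation, *J. Algebra* 81 (1983), 312–319.
* [GW] R. M. Guralnick, D. B. Wales, Subgroups inducing the same permutation representation, II, *J. Algebra* 96 (1985), 94–113.
* [H] B. Huppert, *Endliche Gruppen I*, Springer, 1967.
* [J] G. A. Jones, Cyclic regular subgroups of primitive permutation groups, *J. Group Theory* 5 (2002), 403–407.
* [KK] H. Kammeyer, S. Kionke, Gassmann triples with special cycle types and applications, arXiv:2309.10715.
* [M1] P. Müller, An infinite series of Kronecker conjugate polynomials, *Proc. Amer. Math. Soc.* 125 (1997), 1933–1940.
* [M2] P. Müller, Kronecker conjugacy of polynomials, *Trans. Amer. Math. Soc.* 350 (1998), 1823–1850.
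* [P] R. Perlis, On the equation $\zeta_K(s)=\zeta_{K'}(s)$, *J. Number Theory* 9 (1977), 342–360.
* [PS] V. Pless, N. J. A. Sloane, On the classification and enumeration of self-dual codes, *J. Combin. Theory Ser. A* 18 (1975), 313–335.
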